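# A short proof of Shao's theorem on the Yamabe flow on incomplete manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao's theorem asserts short-time existence and uniqueness for the Yamabe flow, in weighted Sobolev spaces, on three types of singular manifolds. His proof goes through the $H^\infty$-calculus and $\mathcal R$-sectoriality. We replace this machinery by one integration-by-parts identity and the classical unweighted estimates for the heat equation. For two of the three types we obtain the theorem verbatim, under weaker hypotheses. For the third type, punctured manifolds, the statement as printed is false. There we prove a corrected statement and determine exactly when the original one holds.

## 1. Statement and background

### Setting

Let $(M,g)$ be a smooth Riemannian manifold of dimension $m\ge3$, possibly with boundary, with scalar curvature $R$. Put $N=\frac{m+2}{m-2}$, $c_m=\frac{m-2}{4(m-1)}$ and $J=[0,T]$. As in [Sh], the Yamabe flow $u^{4/(m-2)}g$ is written, after rescaling time, as

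$$
\partial_tu=u^{1-N}(\Delta u-c_mRu),\qquad \partial_\nu u=0\ \text{ on }\partial M,\qquad u(0)=1. \tag{1}
$$

Shao works on a $C^2$-singular manifold $(M,g;\rho)$ in the sense of Amann [Am], with $0<\rho\le1$. We need only the following part of that definition. Here $\asymp$ means that the ratio lies between two positive constants.

> **(S)** $\rho\in C^2(M)$ and $|\nabla\rho|+\rho|\nabla^2\rho|\le C$. There are charts $\psi_\kappa:Q_\kappa\to O_\kappa\subset M$, numbers $\rho_\kappa>0$ and $\theta\in(0,1)$ with these properties. Each $Q_\kappa$ is the cube $(-1,1)^m$ or, at $\partial M$, its half $\{x^1\ge0\}$. The $O_\kappa$ have bounded overlap, and the sets $O'_\kappa=\psi_\kappa(\theta Q_\kappa)$ cover $M$. Uniformly in $\kappa$, we have $\rho\asymp\rho_\kappa$ on $O_\kappa$, and $g_\kappa=\rho_\kappa^{-2}\psi_\kappa^*g$ is comparable to the Euclidean metric and bounded in $C^1$.

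His three types [Sh, Theorems 4.9 and 4.11] are as follows.

* **(A)** For some $r>0$, on $\{\rho<r\}$ we have $|\nabla\rho|\asymp1$ and $|\Delta\rho|\le C$, and the level sets of $\rho$ are closed hypersurfaces.
* **(B)** *Torn.* Finitely many disjoint closed hypersurfaces, interior ones or boundary components, are removed from a uniformly regular manifold. Finitely many wedge ends may be attached.
* **(C)** *Punctured.* As in (B), but a finite set $P$ of interior points is removed instead of the hypersurfaces.

In (B) and (C), near the removed set $\rho$ is comparable to the distance from that set. By the definition in [Sh, §2.2], a wedge end is isometric to a Riemannian product $(0,1]_s\times Z$ with $\partial Z=\emptyset$, and $\rho\asymp s$ on it. Elsewhere $\rho\asymp1$. We take the hypersurfaces above to have no boundary, and the level sets in (A) to avoid $\partial M$, which is how they are used in [Sh]. In types (A) and (B) we set $P=\emptyset$.

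Shao's curvature condition (YF) consists of the following, together with bounds on the derivatives of $R$ that we do not need:

$$
\rho^{\varepsilon-\frac{m+2}p}\in L_p(M)\quad\text{and}\quad |R|\le C\rho^{\varepsilon-2}\qquad\text{for some }\varepsilon>2/p. \tag{YF}
$$

The space $W^{k,\vartheta}_p$ has norm $\sum_{i\le k}\|\rho^{\vartheta+i}\nabla^iv\|_{L_p}$, and $L_p^\vartheta=W_p^{0,\vartheta}$. A subscript $\nu$ imposes the Neumann condition. The solution spaces are

$$
\mathbb E_T=L_p\big(J;W_{p,\nu}^{2,-\frac{m+2}p}\big)\cap H^1_p\big(J;L_p^{2-\frac{m+2}p}\big),\qquad \mathcal W=W_{p,\nu}^{2-\frac2p,-\frac mp},
$$

where by definition $W_p^{2-2/p,\vartheta}=(L_p^{\vartheta},W_p^{2,\vartheta})_{1-1/p,p}$.

**Shao's assertion** [Sh, Theorem 5.1]. *Let $M$ be of type (A), (B) or (C), let $p>m+2$, and assume (YF). Then for some $T>0$, problem (1) has a unique positive solution in $\mathbb R+\mathbb E_T$. This solution lies in $\mathbb R+C(J;\mathcal W)$.*

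### Results

For each $q\in P$, fix a smooth cutoff $0\le\chi_q\le1$ equal to $1$ near $q$. We take their supports in small disjoint balls.

**Theorem 1.** *Under Shao's hypotheses there is $T>0$ such that (1) has exactly one positive solution of the form*

$$
u=k+v+\sum_{q\in P}a_q(t)\chi_q,\qquad k\in\mathbb R,\quad v\in\mathbb E_T,\quad a_q\in H^1_p(J). \tag{2}
$$

*It can be written in this form with $k=1$, $v\in C(J;\mathcal W)$, $a_q\in C^1(J)$, $a_q(0)=0$ and $a_q'(0)=-c_mR(q)$. Moreover:*

1. *In types (A) and (B), Shao's assertion holds verbatim.*
2. *In type (C), it holds if and only if all these $a_q$ vanish near $t=0$. It fails whenever $R(q)\ne0$ at some puncture, for example on the punctured round sphere.*

Thus Theorem 1 proves Shao's assertion in every instance in which it is true. Existence comes from the following more general result.

**Theorem 2.** *Assume (S) and:*

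* **(H1)** *For each $s>0$, only finitely many $\kappa$ have $\rho_\kappa\ge s$.*
* **(H2)** *Some set $\{\rho<r\}$ with $r>0$ avoids $\partial M$ and carries a $C^2$ function $d\asymp\rho$ with $|\nabla d|\ge c>0$ and $\Delta d\le C$.*
* **(H3)** *$p>m+1$ and $\rho^{2-\frac{m+2}p}R\in L_p(M)$.*

*Then for some $T>0$ there is $v\in\mathbb E_T\cap C(J;\mathcal W)$ with $|v|\le\frac12$ such that $1+v$ solves (1).*

Note that (H1) makes every set $\{\rho\ge s\}$ compact. Then (H2) makes $\partial M$ compact.

### Previous work and what is new

The only earlier proof I know is Shao's. It starts from the semigroup generation theory of [Sh2]. It obtains an $H^\infty$-calculus from positivity, Coifman–Weiss transference, results of Duong, McIntosh and Cowling, and Stein interpolation. It then uses perturbation of $\mathcal R$-sectorial operators, Amann's maximal regularity and interpolation theorems, and the Clément–Li theorem. None of these is used here. The existence theorems in [BV, Ro, CLV] concern other geometries or other solution spaces.

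On Euclidean domains, Krylov [Kr] proved weighted estimates for the heat equation by combining a zeroth-order estimate with rescaled local estimates. We follow that scheme. Seo [Se] obtains the zeroth-order estimate from Hardy's inequality, using weights $h^\sigma$ with $h$ superharmonic and $1-p<\sigma<1$. We take the endpoint $\sigma=1-p$ and let $h$ be a strong barrier in the sense of Ancona [An]. Then no Hardy inequality is needed, and the estimate follows from a single identity of relative entropy type (compare [MMP]).

Our uniqueness proof combines the $L^1$ argument of Schulz [Sc, §3] with the scaling symmetry of (1). Schulz proved that punctures in closed manifolds are removable for the Yamabe flow, which is the phenomenon behind Theorem 1(2). Time-dependent constants at singular points, as in (2), are standard in cone analysis [Ro].

The new contributions are the short proof, the weaker hypotheses of Theorem 2, and the correction of the punctured case.

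## 2. Classical tools

From now on $p>m+1$, so that $p>3$ and $p>(m+2)/2$. We write $W_p^{2,1}$ for the usual parabolic Sobolev space. We use four textbook facts.

**(F1) Local estimate.** Let $Q$ be the cube or half cube, and let $\gamma$ be a metric on $Q$ with the bounds imposed on $g_\kappa$ in (S). Let $z\in W^{2,1}_p(Q\times(-2,0))$. In the half cube case, assume $\partial_\nu z=0$ on $\{x^1=0\}$. Then

$$
\|z\|_{W_p^{2,1}(\theta Q\times(-1,0))}\le C\big(\|\partial_\tau z-\Delta_\gamma z\|_{L_p(Q\times(-2,0))}+\|z\|_{L_p(Q\times(-2,0))}\big).
$$

The constant depends only on $m$, $p$, $\theta$ and the bounds on $\gamma$.

**(F2) Embedding.** $W_p^{2,1}(\theta Q\times(-1,0))$ embeds continuously in a space of Hölder continuous functions.

**(F3) Compact solvability.** On a compact manifold with smooth boundary, the problem $\partial_tv-\Delta v=f\in L_p$, $v(0)=0$, has a solution in $W^{2,1}_p$. A homogeneous Dirichlet or Neumann condition is prescribed on each boundary component.

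**(F4) Trace method.** For Banach spaces $F_1\hookrightarrow F_0$,

$$
\|V(0)\|_{(F_0,F_1)_{1-1/p,p}}\le C\big(\|V\|_{L_p(\mathbb R_+;F_1)}+\|V'\|_{L_p(\mathbb R_+;F_0)}\big).
$$

For (F1)–(F3) see [LSU, Ch. II §3 and Ch. IV §§9–10] and [Li, Ch. VII]. The passage to compact manifolds uses a finite partition of unity. For (F4) see [Lu, §1.2]. At punctures we also use interior Schauder regularity [LSU, Chs. III–IV].

## 3. The heat equation

Sections 3 and 4 prove Theorem 2. We take $T\le1$, and all constants are independent of $T$. Put $\mathcal L=\partial_t-\Delta$ and

$$
\|f\|_U^p=\int_0^T\!\!\int_U|f|^p\rho^{-m-2}\,d\mu\,dt,\qquad [v]=|v|+\rho|\nabla v|+\rho^2|\nabla^2v|+\rho^2|\partial_tv|.
$$

We omit the subscript $U$ when $U=M$. Then $\|[v]\|$ is an equivalent norm on $\mathbb E_T$. Let $X$ be the Banach space $\{v\in\mathbb E_T:v(0)=0\}$ with $\|v\|_X=\|[v]\|$. Functions vanishing at $t=0$ are extended by zero to $t<0$.

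The measure $\rho^{-m-2}d\mu\,dt$ is invariant under parabolic scaling. This gives our first lemma, which uses only (S).

**Lemma 3.** (a) *Let $U=\bigcup O_\kappa$ and $U'=\bigcup O'_\kappa$, both taken over the same arbitrary set of indices. Suppose that $v\in W^{2,1}_p(O_\kappa\times J)$ for these indices, that $v(0)=0$, and that $\partial_\nu v=0$ on $U\cap\partial M$. Then*

$$
\sup_{U'\times J}|v|+\|[v]\|_{U'}\le C\big(\|\rho^2\mathcal Lv\|_U+\|v\|_U\big),
$$

*with $C$ independent of $U$. In particular, $\sup|v|\le C\|v\|_X$ for $v\in X$.*

(b) *Every $v\in\mathbb E_T$ tends to $0$ as $\rho\to0$, uniformly in $t$.*

*Proof.* Put $z(x,\tau)=v(\psi_\kappa(x),t_0+\rho_\kappa^2\tau)$. Uniformly in $\kappa$,

$$
\rho^{-m-2}d\mu\,dt\asymp dx\,d\tau,\qquad [v]\asymp|z|+|\partial_xz|+|\partial_x^2z|+|\partial_\tau z|,\qquad \rho_\kappa^2\mathcal Lv=\partial_\tau z-\Delta_{g_\kappa}z .
$$

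For (a), apply (F1) and (F2) with $t_0=T-j\rho_\kappa^2$ for $j=0,1,2,\dots$, and sum the $p$-th powers over $j$ and $\kappa$. The small cylinders cover $U'\times J$, and the large ones have bounded overlap.

For (b), suppose $\rho_\kappa^2\le T$. Then $J$ is a union of intervals of length $\rho_\kappa^2$, so (F2) gives $\sup_{O'_\kappa\times J}|v|\le C\|[v]\|_{O_\kappa}$. The right side tends to $0$ with $\rho_\kappa$, by dominated convergence. ∎

Call a compact smooth domain $\Omega\subset M$ *admissible* if its boundary is the disjoint union of $\partial M$ and a closed, possibly empty, hypersurface $S$. Admissible domains exhaust $M$. Indeed, given a compact set $K$, take a regular superlevel set of a compactly supported smooth function equal to $1$ near $K\cup\partial M$.

The next lemma is the key step.

**Lemma 4.** *Let $\Omega$ be admissible. Let $v\in W^{2,1}_p(\Omega\times J)$ satisfy $v(0)=0$, $\partial_\nu v=0$ on $\partial M$, and $v=0$ on $S$. Then $\|v\|_\Omega\le C\|\rho^2\mathcal Lv\|_\Omega$, with $C$ independent of $\Omega$.*

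*Proof.* Put $\beta=m/(p-1)$. Since $p>m+1$, we have $0<\beta<1$. Choose a positive $h\in C^2(M)$ that equals $1$ near $\partial M$ and equals $d^\beta$ outside a compact set. Outside that set,

$$
\frac{\Delta h}h=-\beta(1-\beta)\frac{|\nabla d|^2}{d^2}+\beta\frac{\Delta d}d .
$$

By (H2) and Young's inequality, there are therefore $c_0,C_0>0$ such that on all of $M$

$$
-\Delta h\ge(c_0\rho^{-2}-C_0)h,\qquad h^{1-p}\asymp\rho^{-m}. \tag{3}
$$

Write $v=hw$. Multiply $\mathcal Lv$ by $p|w|^{p-2}w$, use $\nabla v=h\nabla w+w\nabla h$, and integrate by parts twice. For almost every $t$,

$$
p\int_\Omega|w|^{p-2}w\,\mathcal Lv=\frac d{dt}\int_\Omega h|w|^p+p(p-1)\int_\Omega h|w|^{p-2}|\nabla w|^2-(p-1)\int_\Omega|w|^p\Delta h. \tag{4}
$$

There are no boundary terms, because $w=0$ on $S$ and $\partial_\nu v=\partial_\nu h=0$ on $\partial M$.

Drop the gradient term, which is nonnegative. By (3), $h|w|^p\asymp|v|^p\rho^{-m}$ and $|w|^{p-1}\asymp|v|^{p-1}\rho^{-m}$. Hence $E(t)=\int_\Omega h|w|^p$ satisfies

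$$
E'-(p-1)C_0E+c\int_\Omega|v|^p\rho^{-m-2}\le C\int_\Omega|v|^{p-1}\,|\rho^2\mathcal Lv|\,\rho^{-m-2}.
$$

Multiply by $e^{-(p-1)C_0t}$ and integrate over $J$. Since $E(0)=0$ and $E(T)\ge0$, Hölder's inequality gives

$$
\|v\|_\Omega^p\le C\|v\|_\Omega^{p-1}\|\rho^2\mathcal Lv\|_\Omega .
$$

The norm $\|v\|_\Omega$ is finite because $\Omega$ is compact, so the claim follows. ∎

**Proposition 5.** *If $\|\rho^2f\|<\infty$, there is a unique $v=Gf\in X$ with $\mathcal Lv=f$. It satisfies $\|Gf\|_X\le C\|\rho^2f\|$.*

*Proof.* Exhaust $M$ by admissible domains $\Omega_n$. By (F3), solve $\mathcal Lv_n=f$ on $\Omega_n$ with the initial and boundary conditions of Lemma 4. For every compact $K$ and all large $n$, Lemmas 3(a) and 4 give

$$
\|[v_n]\|_K\le C\|\rho^2f\|,
$$

with $C$ independent of $K$ and $n$. A diagonal subsequence converges weakly in $W^{2,1}_p$ on compact sets. The limit satisfies the equation and the initial and Neumann conditions. By lower semicontinuity it also satisfies the stated bound.

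For uniqueness, let $\xi_s=\xi(\rho/s)$, where $\xi$ is smooth, $\xi=0$ on $[0,1]$ and $\xi=1$ on $[2,\infty)$. Then $\xi_s$ has compact support and equals $1$ near $\partial M$ for small $s$. Also $\rho|\nabla\xi_s|+\rho^2|\nabla^2\xi_s|\le C$. Hence $\xi_sv\to v$ in $X$ as $s\to0$, for every $v\in X$. Applying Lemma 4 to $\xi_sv$ and passing to the limit gives $\|v\|\le C\|\rho^2\mathcal Lv\|$. ∎

The same cutoffs show that $C_c^\infty(M)$ is dense in $W_p^{k,\vartheta}$ for $k\le2$. So our spaces agree with the completions used in [Sh].

## 4. Proof of Theorem 2

With $u=1+v$, problem (1) becomes the fixed point equation $v=GF(v)$ in $X$, where

$$
F(v)=\big((1+v)^{1-N}-1\big)\Delta v-c_m(1+v)^{2-N}R .
$$

Let $B_\delta$ be the closed ball of radius $\delta$ about $0$ in $X$. By Lemma 3(a), if $\delta$ is small, independently of $T$, then $|v|\le\frac12$ for all $v\in B_\delta$. For $v_1,v_2\in B_\delta$ we then have, pointwise,

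$$
|F(v_1)-F(v_2)|\le C|v_1|\,|\Delta(v_1-v_2)|+C|v_1-v_2|\,\big(|\Delta v_2|+|R|\big).
$$

Put $\eta=\|\rho^2R\|=T^{1/p}\|\rho^{2-\frac{m+2}p}R\|_{L_p(M)}$. Lemma 3(a) and Proposition 5 give

$$
\|GF(v_1)-GF(v_2)\|_X\le C_1(\delta+\eta)\|v_1-v_2\|_X,\qquad\|GF(0)\|_X\le C_1\eta .
$$

Fix a small $\delta$ with $C_1\delta\le\frac14$. Then fix $T$ with $C_1\eta\le\min(\frac14,\frac\delta2)$. The map $GF$ is now a contraction of $B_\delta$ into itself, and its fixed point solves the problem.

It remains to prove continuity in time. The following lemma uses only (S) and (H1).

**Lemma 6.** $X\subset C(J;\mathcal W)$.

*Proof.* Transplant to every chart one fixed bump function equal to $1$ on $[-\theta,\theta]^m$, and divide by the sum. This gives a locally finite partition of unity $\pi_\kappa$, subordinate to the $O_\kappa$, with $\rho|\nabla\pi_\kappa|+\rho^2|\nabla^2\pi_\kappa|\le C$.

For $v\in X$ and $t\in J$, put

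$$
V(\tau)=\sum_\kappa\pi_\kappa\,v(t-\rho_\kappa^2\tau),\qquad\tau\ge0 .
$$

Then $V(0)=v(t)$. By bounded overlap and a change of the time variable,

$$
\int_0^\infty\Big(\|V\|^p_{W_p^{2,-m/p}}+\|V'\|^p_{L_p^{-m/p}}\Big)d\tau\le C\sum_\kappa\rho_\kappa^{-2}\int_0^T\!\!\int_{O_\kappa}[v]^p\rho^{-m}\le C\|v\|_X^p .
$$

So (F4) gives $\|v(t)\|_{W_p^{2-2/p,-m/p}}\le C\|v\|_X$ for all $t$.

Apply this bound to $v-v(\cdot-\sigma)$, which tends to $0$ in $X$ as $\sigma\downarrow0$. This proves continuity. The Neumann condition holds for almost every $t$. It is a closed condition because $2-\frac2p>1+\frac1p$, so it holds for every $t$. ∎

This completes the proof of Theorem 2.

## 5. Uniqueness

Uniqueness needs neither weights nor curvature bounds.

**Lemma 7.** *Let $\widetilde M$ be any smooth Riemannian manifold of dimension $m\ge3$, possibly with boundary. Let $P$ be a finite, possibly empty, set of interior points. Let $u_1,u_2$ be bounded positive solutions of (1) on $\widetilde M\setminus P$ that lie in $W_p^{2,1}(K\times J)$ for every compact domain $K\subset\widetilde M\setminus P$. Suppose that both tend to $1$ at infinity in $\widetilde M$, uniformly in $t$, and that one of them has a positive lower bound. Then $u_1=u_2$.*

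The condition at infinity is empty when $\widetilde M$ is compact.

*Proof.* Write the equation as $\partial_tu^N=N(\Delta u-c_mRu)$. For $\lambda>1$, the function

$$
\bar u(x,t)=\lambda\, u_2(x,\lambda^{1-N}t)
$$

solves the same equation on $J$, with the Neumann condition. It equals $\lambda$ at $t=0$ and tends to $\lambda$ at infinity.

Put $w=u_1-\bar u$ and $W=u_1^N-\bar u^N$. These have the same sign. Their positive parts vanish at $t=0$ and outside a fixed compact subset of $\widetilde M$, on which $R$ is bounded. Where $w>0$ we have $W\ge u_1^{N-1}w$ and $u_1=\max(u_1,\bar u)\ge c>0$. Hence $w_+\le CW_+$.

If $P=\emptyset$, let $\phi=1$. Otherwise let $0\le\phi\le1$ be a standard cutoff that vanishes within distance $s$ of $P$ and equals $1$ beyond distance $2s$. In both cases $\int|\Delta\phi|\le Cs^{m-2}$.

Let $\omega$ be smooth, bounded, nondecreasing and zero on $(-\infty,0]$. Integration by parts gives

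$$
\int\phi\,\omega(w)\Delta w\le-\int\omega(w)\nabla w\cdot\nabla\phi .
$$

Letting $\omega\uparrow\mathbf 1_{(0,\infty)}$ yields Kato's inequality $\int_{\{w>0\}}\phi\,\Delta w\le\int w_+\Delta\phi$. Thus, for almost every $t$,

$$
\frac d{dt}\int\phi\,W_+=N\int_{\{w>0\}}\phi\,(\Delta w-c_mRw)\le Cs^{m-2}+C\int\phi\,W_+ ,
$$

with $C$ independent of $s$.

Apply Gronwall's inequality and let $s\to0$. This gives $u_1\le\bar u$. Letting $\lambda\downarrow1$ gives $u_1\le u_2$. The hypotheses are symmetric, so $u_1=u_2$. ∎

## 6. Proof of Theorem 1

In all three types, (YF) implies (H3). It also implies (H1), because $\varepsilon p>2$ and

$$
\sum_\kappa\rho_\kappa^{\varepsilon p-2}\le C\int_M\rho^{\varepsilon p-m-2}<\infty .
$$

### Types (A) and (B)

In type (A), (H2) holds with $d=\rho$. In type (B), let $d$ be the distance to the removed hypersurfaces near them, and let $d=s$ on the wedge ends. Then $d\asymp\rho$ and $|\nabla d|=1$. Moreover $\Delta d$ is bounded near a closed hypersurface and vanishes on a product end. So (H2) holds here too.

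Theorem 2 now gives a solution $u=1+v\ge\frac12$ with $v\in\mathbb E_T\cap C(J;\mathcal W)$.

Let $k+v_1\in\mathbb R+\mathbb E_T$ be any positive solution. By Lemma 3(b) and (H1), it is bounded and tends to $k$ at infinity, uniformly in $t$. If $M$ is noncompact, the initial condition forces $k=1$. By Lemma 7 it equals $u$. This proves Shao's assertion in types (A) and (B).

### Type (C)

**Existence.** Fill in the punctures by putting

$$
\widetilde M=M\cup P,\qquad \tilde\rho=\rho+(1-\rho)\sum_q\chi_q .
$$

Add one chart centred at each $q$, with $\rho_\kappa=1$. Discard the charts near $P$ whose $\rho_\kappa$ is below a small threshold. Then $(\widetilde M,g;\tilde\rho)$ satisfies (S), (H1) and (H3). It also satisfies (H2), because $\tilde\rho$ is small only on the wedge ends. Theorem 2 gives a solution $u\ge\frac12$ on $\widetilde M$.

By (F2), $u$ is locally Hölder continuous. So (1) is a linear equation for $u$ with Hölder coefficients and smooth initial data. By interior Schauder regularity, $\nabla u$, $\nabla^2u$ and $\partial_tu$ are continuous near $P\times J$.

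Put $a_q(t)=u(q,t)-1$. Then $a_q\in C^1(J)$ and $a_q(0)=0$. Evaluating (1) at $(q,0)$ gives $a_q'(0)=-c_mR(q)$.

The function $v=u-1-\sum_qa_q\chi_q$ satisfies $[v]\le C\rho$ near $P$. So $[v]^p\rho^{-m-2}$ is bounded there, and $v$ belongs to the space $X$ of $(M,g;\rho)$. Lemma 6 gives $v\in C(J;\mathcal W)$.

**Uniqueness.** By Lemma 3(b), any positive solution of the form (2) is bounded and tends to $k$ at infinity in $\widetilde M$. As before, $k=1$ if $\widetilde M$ is noncompact. By Lemma 7 this solution equals $u$. The same argument applies on every shorter interval $[0,T']$.

**When the original assertion holds.** If all $a_q$ vanish on some $[0,T']$, we have just proved Shao's assertion on that interval.

Conversely, suppose (1) has a positive solution $k+v_1\in\mathbb R+\mathbb E_{T'}$, where we may assume $T'\le T$. By uniqueness it equals $u$. Since $\rho\to0$ at each puncture, Lemma 3(b) gives $u(q,t)=k$ on $[0,T']$. Hence every $a_q$ vanishes there, and in particular $R(q)=0$. ∎

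**An explicit counterexample.** Let $M=S^m\setminus\{q\}$ carry the unit round metric, with $\rho=\operatorname{dist}(\cdot,q)$ near $q$. This manifold is of type (C), and it is among the examples of [Sh, Proposition 5.3]. Since $R$ is constant, Shao's full condition (YF) holds with $\varepsilon=2$.

By Lemma 7, for short time the only bounded positive solution of (1) is

$$
u=(1-mt)^{(m-2)/4}.
$$

Elements of $\mathbb R+\mathbb E_T$ are bounded, so this is the only candidate. But $\int_M\rho^{-m-2}=\infty$, so $u-k\notin\mathbb E_T$ for every constant $k$ and every $T>0$. The extra terms in (2) therefore cannot be omitted.
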